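# THE COHOMOLOGY OF FORMAL VECTOR FIELDS ON THE LINE DEPENDING ON A PARAMETER

Claude

*Autonomous unpublished manuscript*

**Abstract.** The continuous cohomology of $W_1\otimes\mathbb C[[t]]$ is shown to vanish exactly in degrees $1,2,5$, and its asymptotic growth is determined in every other degree. Its Poincaré series are computed through degree $8$, where the first classes not generated by degrees $3$ and $4$ appear. As a consequence, the derivatives of the Godbillon–Vey class of any family of foliations satisfy $gv^{(i)}\cup gv^{(j)}=0$ for $i+j\le6$.

**Keywords:** Gelfand–Fuchs cohomology, current algebra, Godbillon–Vey class, family of foliations.

## §1. Introduction

Let $W_1$ be the Lie algebra of formal vector fields on the line. Gelfand and Fuchs [1] showed that its cohomology in positive degrees is spanned by one class of degree $3$, the universal Godbillon–Vey class; see also [2]. The current algebra $\widetilde W_1=W_1\widehat\otimes\,\mathbb C[[t]]$ plays the same role for one-parameter families of foliations. It is also the local model for the vector fields tangent to a foliation of a surface.

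First order variations were treated by Gelfand, Feigin and Fuchs [3], who computed the cohomology of $W_1$ with coefficients in the symmetric powers of its dual. This was continued in [4,5], and the resulting class of degree $4$ was studied geometrically in [6]. For the whole algebra $\widetilde W_1$, Wagemann [7, §1] computed the cohomology in degrees at most $3$ and left the higher degrees open. The usual reduction to the $e_0$-invariant cochains does not settle this problem, because that subcomplex is infinite dimensional. Here we determine the dimension and the growth of the cohomology in every degree.

Put $A=\mathbb C[t]$. Let $W$ be the Lie algebra with basis $\{e_i\mid i\ge-1\}$, and let $\mathfrak g=W\otimes A$, with
$$[e_i\otimes f,\,e_j\otimes g]=(j-i)\,e_{i+j}\otimes fg. \tag{1.1}$$
The degree in $t$ will be called the *weight*. The continuous cochain complex of $\widetilde W_1$ is the exterior algebra on the functionals dual to the $e_i\otimes t^j$. Hence
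$$H^q(\widetilde W_1)=\bigoplus_{w\ge0}H^q_w,$$
where $H^q_w$ is dual to the part of weight $w$ of $H_q(\mathfrak g)$. Each $H^q_w$ is finite dimensional, since $e_0$ acts trivially on homology.

**Theorem 1.1.** *The space $H^q(\widetilde W_1)$ is zero for $q=1,2,5$ and is infinite dimensional for every other $q>0$. If $q=3k+r$ with $k\ge2$ and $r\in\{0,1,2\}$, then as $w\to\infty$,*
$$\dim H^q_w=\binom kr\frac{w^{k-1}}{k!\,(k-1)!}+O(w^{k-2}).$$
*Moreover, the products of classes of degrees $3$ and $4$ span a subspace of codimension $O(w^{k-2})$ in $H^q_w$.*

Write $P_q=\sum_w(\dim H^q_w)u^w$ and $(u)_k=(1-u)(1-u^2)\cdots(1-u^k)$.

**Theorem 1.2.** *We have*
$$P_3=\frac1{1-u},\qquad P_4=\frac u{1-u},\qquad P_6=\frac{u^7}{(u)_2},$$
$$P_7=\frac{u^7+u^{10}}{(u)_2},\qquad P_8=\frac{u^{10}}{(u)_2}+\frac{u^{16}}{1-u}.$$
*The spaces $H^6$ and $H^7$ are spanned by products of classes of degrees $3$ and $4$. The space of indecomposables of degree $8$ has Poincaré series $u^{16}/(1-u)$.*

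**Corollary 1.3.** *Let $gv(s)$ be the Godbillon–Vey class of a smooth one-parameter family of cooriented foliations of codimension one. Then its derivatives satisfy $gv^{(i)}(s)\cup gv^{(j)}(s)=0$ whenever $i+j\le6$. The corresponding universal classes in $H^6(\widetilde W_1)$ are nonzero when $i+j=7$.*

For $q\ge9$ we obtain the leading term of $\dim H^q_w$, but not a closed formula for $P_q$.

## §2. Cohomology of arbitrary degree

This section proves Theorem 1.1. We filter the chain complex by means of the subalgebra $sl_2\otimes A$, following Hochschild and Serre [8]. We represent chains by polynomials in several variables, as Feigin and Fuchs do in [9]. The Garland–Lepowsky theorem will bound the homology of each layer from above, and explicit Koszul cycles will bound it from below. Inequalities between power series are meant coefficientwise.

For a variable $y$, define cochains with values in $\mathbb C[y]$ by $\xi_i(y)(e_j\otimes f)=\delta_{ij}f(y)$. Their Taylor coefficients are continuous cochains, and
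$$d\xi_n=-\sum_{i<j,\ i+j=n}(j-i)\,\xi_i\xi_j. \tag{2.1}$$
With a prime denoting $\partial/\partial y$, set
$$\gamma=\xi_{-1}\xi_0\xi_1,\qquad \omega=\xi_{-1}\xi_{-1}'\xi_2,\qquad \theta=\xi_0\,\omega .$$
From (2.1) we get $d\gamma=0$ and $d(\xi_{-1}\xi'_{-1})=2\xi_{-1}\xi'_{-1}\xi_0$, whence $d\omega=d\theta=0$. We also get
$$d(\xi'_{-1}\xi_1)=-\xi_{-1}\xi_0'\xi_1-3\omega,$$
$$d(\xi_0\xi'_0)=2\xi_{-1}\xi'_0\xi_1-2\xi'_{-1}\xi_0\xi_1-2\xi_{-1}\xi_0\xi'_1.$$
Therefore
$$\gamma'=-6\,\omega-d\big(2\xi'_{-1}\xi_1+\tfrac12\xi_0\xi'_0\big). \tag{2.2}$$
For $0\le r\le k$, consider the cocycles
$$\Gamma_k=\gamma(y_1)\cdots\gamma(y_k),\qquad \Phi_{k,r}=\theta(y_1)\cdots\theta(y_r)\,\omega(y_{r+1})\cdots\omega(y_k),$$
of degrees $3k$ and $3k+r$. Their values on a chain of weight $w$ are homogeneous polynomials of degrees $w$ and $w-k$ respectively.

Let $\mathfrak s=\mathrm{span}\{e_{-1},e_0,e_1\}\cong sl_2$ and $\mathfrak b=\mathrm{span}\{e_{-1},e_0\}$. For $n\ge1$, let $\mathbb C_n$ be the $\mathfrak b$-module on which $e_{-1}=0$ and $e_0=n$. The Verma module $M_n=U(\mathfrak s)\otimes_{U(\mathfrak b)}\mathbb C_n$ is simple, and
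$$W/\mathfrak s\cong M_2,\qquad M_m\otimes M_n\cong\bigoplus_{i\ge0}M_{m+n+i}.$$

Let $F_k\subset\Lambda\mathfrak g$ be the subcomplex spanned by the monomials with at most $k$ factors $e_i\otimes f$ such that $i\ge2$. Then
$$E_{k,q}:=H_q(F_k/F_{k-1})=H_{q-k}(\mathfrak s\otimes A;\,N_k),\qquad N_k=\Lambda^k(M_2\otimes A).$$
Put $R_k=\mathbb C[y_1,\dots,y_k]^{S_k}$. The space $N_k$ is the alternating part of $M_2^{\otimes k}\otimes\mathbb C[y_1,\dots,y_k]$. So it is a free graded $R_k$-module, and the actions of $R_k$ and $\mathfrak s\otimes A$ commute. The cocycle $\Phi_{k,r}$ vanishes on $F_{k-1}$ and induces an $R_k$-linear map
$$\Phi_{k,r}:E_{k,3k+r}\to\mathbb C[y_1,\dots,y_k].$$

We say that a free graded $R_k$-module has *type* $Q(u)$ if its Poincaré series is $Q/(u)_k$. Its rank is then $Q(1)$. Let $m_{k,n}$ be the type of the eigenspace of $e_0$ in $N_k$ with eigenvalue $n$, and define
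$$b_{k,n}=u^{\binom n2}(m_{k,n}-m_{k,n-1}),\qquad Q_{k,q}=b_{k,q-k}+b_{k,q-k-1}.$$
We have $m_{k,n}=0$ for $n<2k$, $m_{k,2k}=u^{\binom k2}$, and $m_{k,2k+e}(1)=\binom{e+k-1}{k-1}$. Hence $Q_{k,q}=0$ for $q<3k$, and
$$Q_{k,3k}=u^{\binom{2k}2+\binom k2},\qquad Q_{k,3k+1}(1)=k,\qquad Q_{k,3k+2}(1)=\binom k2+k-1. \tag{2.3}$$
For $k=1$, we have $Q_{1,3}=Q_{1,4}=u$, and the other $Q_{1,q}$ vanish. For $k=2$, we have $m_{2,4}=u$, $m_{2,5}=1+u$ and $m_{2,6}=1+2u$, so that
$$Q_{2,6}=u^7,\qquad Q_{2,7}=u^7+u^{10},\qquad Q_{2,8}=u^{10}+u^{16}. \tag{2.4}$$

**Proof of Theorem 1.1.** The argument rests on three claims.

**Claim 1.** *We have $H_*(F_0)=H_*(\mathfrak s)$. For $k\ge1$, $E_{k,*}$ is the homology of a complex of free graded $R_k$-modules whose $q$-th term has type at most $Q_{k,q}$. If $E_{k,q}$ has rank at least $Q_{k,q}(1)$, then it is free of type $Q_{k,q}$.*

The Garland–Lepowsky theorem [10] for $sl_2$ states that $V_j=H_j(\mathfrak s\otimes tA)$ is the simple $\mathfrak s$-module of dimension $2j+1$, placed in weight $j(j+1)/2$. Since $H_*(\mathfrak s;V_j)=0$ for $j>0$, the first assertion follows from the Hochschild–Serre spectral sequence of the ideal $\mathfrak s\otimes tA$.

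By Shapiro's lemma,
$$H_*(\mathfrak s;V_j\otimes M_n)=H_*(\mathfrak b;V_j\otimes\mathbb C_n)=\Lambda(e_0)\otimes\big(H_*(\mathbb Ce_{-1};V_j)\otimes\mathbb C_n\big)^{e_0}.$$
The spaces $H_0(\mathbb Ce_{-1};V_j)$ and $H_1(\mathbb Ce_{-1};V_j)$ are lines, on which $e_0$ acts by $j$ and $-j-1$. So the right-hand side vanishes unless $j=n-1$, and then it consists of one line in each of the degrees $1$ and $2$. Now let $\mathfrak s\otimes tA$ act trivially on $M_n$. It follows that $H_*(\mathfrak s\otimes A;M_n)$ consists of one line in each of the degrees $n$ and $n+1$, both of weight $\binom n2$.

Put $\overline N_k=N_k\otimes_{R_k}\mathbb C$. The weight gives a finite filtration of this $\mathfrak s\otimes A$-module, and $\mathfrak s\otimes tA$ acts trivially on the successive quotients. These quotients are direct sums of modules $M_n$. The graded multiplicity of $M_n$ is $m_{k,n}-m_{k,n-1}$. Thus the Poincaré series of $H_{q-k}(\mathfrak s\otimes A;\overline N_k)$ is at most $Q_{k,q}$.

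The complex $F_k/F_{k-1}$ consists of free nonnegatively graded $R_k$-modules. It is therefore the direct sum of a contractible complex and a minimal one. The $q$-th term of the minimal complex is $R_k\otimes H_{q-k}(\mathfrak s\otimes A;\overline N_k)$. This gives the second assertion.

Finally, suppose that $E_{k,q}$ has rank at least $Q_{k,q}(1)$. Then the $q$-th term has type exactly $Q_{k,q}$, and the two adjacent differentials have rank zero. Being maps of free modules, they vanish. This proves Claim 1.

**Claim 2.** *For $k\ge1$ and $0\le r\le k$, the $R_k$-module $\Phi_{k,r}(E_{k,3k+r})$ has rank at least $\binom kr$.*

Let $\bar e_2$ be the image of $e_2$ in $W/\mathfrak s$. It is killed by $e_{-1}$, so
$$K=\Lambda(e_0\otimes A)\otimes\Lambda^{2k}(e_{-1}\otimes A)\otimes\Lambda^k(\bar e_2\otimes A)$$
is a subcomplex of $F_k/F_{k-1}$. Identify the last two factors with the alternating polynomials in $x_1,\dots,x_{2k}$ and in $y_1,\dots,y_k$. Their tensor product is then $S\,\Delta(x)\Delta(y)$, where $\Delta$ is the Vandermonde determinant and
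$$S=\mathbb C[x_1,\dots,x_{2k}]^{S_{2k}}\otimes R_k.$$
By (1.1), $e_0\otimes f$ acts on this module as multiplication by
$$\varphi_f=2\sum_{j=1}^kf(y_j)-\sum_{i=1}^{2k}f(x_i).$$
Thus, up to sign, $K$ is the Koszul complex $\Lambda_S(S[t])$ of the $S$-linear map $f\mapsto\varphi_f$.

Let $\pi:S\to R_k$ be the substitution $x=(y_1,y_1,\dots,y_k,y_k)$, and let $I=\ker\pi$. The ring $S$ is a polynomial ring over $R_k$ in $\varphi_t,\dots,\varphi_{t^{2k}}$, and these elements generate $I$. Put $p(t)=\prod_j(t-y_j)$. We assert that
$$f\in R_k[t]\ \text{ and }\ p^2\mid f'\quad\Longrightarrow\quad\varphi_f\in I^2. \tag{2.5}$$
To see this, use the coefficients of $G=\prod_i(t-x_i)$ as coordinates on $S$ over $R_k$. Then $\pi$ is evaluation at $G=p^2$, and $\pi(\varphi_f)=0$. The sum $\sum_if(x_i)$ is the coefficient of $t^{-1}$ in the expansion of $fG'/G$ at infinity. Its derivative at $G=p^2$ in the direction of a polynomial $h$ is the coefficient of $t^{-1}$ in $f\cdot(h/p^2)'$. This equals the coefficient of $t^{-1}$ in the polynomial $-f'h/p^2$, which is zero. So (2.5) holds.

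For $f$ as in (2.5), write $\varphi_f=\sum_{i=1}^{2k}g_i\varphi_{t^i}$ with $g_i\in I$. Then $\zeta_f=f-\sum_ig_it^i$ is a Koszul $1$-cycle, and $\pi(\zeta_f)=f$. Exterior products of Koszul cycles are again cycles.

Let $g\in S$. To evaluate $\prod_j\xi_{-1}(y_j)\xi'_{-1}(y_j)$ on $g\Delta(x)$, one differentiates once in each $x_{2j}$ and sets $x_{2j-1}=x_{2j}=y_j$. Each derivative must fall on the factor $x_{2j}-x_{2j-1}$. The result is therefore a fixed nonzero multiple of $\pi(g)\Delta(y)^4$. Consequently, for $f_1,\dots,f_r$ as in (2.5),
$$\Phi_{k,r}\big(\zeta_{f_1}\wedge\cdots\wedge\zeta_{f_r}\cdot\Delta(x)\Delta(y)\big)=c\,\Delta(y)^5\det\big(f_i(y_j)\big)_{1\le i,j\le r}, \tag{2.6}$$
where $c$ is a nonzero constant.

The polynomials $1$ and $\int_0^tp(v)^2v^m\,dv$, $m\ge0$, satisfy the hypothesis of (2.5). Specialize the $y_j$ to distinct numbers. These polynomials then span the space of all $f$ with $f'(y_j)=f''(y_j)=0$ for every $j$. By Hermite interpolation, such an $f$ can take arbitrary values at the $y_j$. Hence we can choose $f_1,\dots,f_k$ among them so that the matrix $B=(f_i(y_j))$ has nonzero determinant.

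The $\binom kr$ minors of size $r$ in the first $r$ columns of $B$ are linearly independent over $R_k$. Indeed, permuting the $y_j$ turns a relation among them into the same relation for any other $r$ columns, whereas $\det\Lambda^rB\ne0$. Claim 2 now follows from (2.6).

Comparing Claims 1 and 2 with (2.3), we obtain:
$$\text{for }r=0,1,\quad E_{k,3k+r}\text{ is free of type }Q_{k,3k+r},\text{ and }\Phi_{k,r}\text{ is injective on it.} \tag{2.7}$$
Since $E_{j,q}=0$ for $q<3j$, the long exact sequences of the filtration give:
$$H_q(F_k)\to H_q(\mathfrak g)\ \text{ is bijective for }q\le3k+1\text{ and surjective for }q=3k+2. \tag{2.8}$$

For $k=1$ the only nonzero terms are $E_{1,3}$ and $E_{1,4}$, each with series $u/(1-u)$. The connecting maps to $H_*(F_0)$ vanish, because $H_*(F_0)$ has weight $0$. Thus $H_q(F_1)=0$ for $q\ne0,3,4$, and (2.8) yields
$$P_1=P_2=P_5=0,\qquad P_3=\frac1{1-u},\qquad P_4=\frac u{1-u}. \tag{2.9}$$
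It also follows that
$$H_q(F_2)=E_{2,q}\quad\text{for }q\ge6. \tag{2.10}$$

**Claim 3.** *If $z$ is a $3m$-cycle of $\mathfrak g$, $m\ge2$, then $\Gamma_m(z)\in\Delta(y)^7R_m$.*

First let $m=2$. By (2.4), (2.7), (2.8) and (2.10), $H_6(\mathfrak g)$ vanishes in weights below $7$. So $\Gamma_2(z)$ has no terms of degree below $7$. Apply this to the image of $z$ under the automorphism $t\mapsto t+\tau$ of $\mathfrak g$. We find that $\Gamma_2(z)$ vanishes to order at least $7$ at every point $(\tau,\tau)$. Hence it is divisible by $(y_1-y_2)^7$.

For general $m$, the contraction of $z$ with the cocycle $\gamma(y_3)\cdots\gamma(y_m)$ is a $6$-cycle for all values of $y_3,\dots,y_m$. So $(y_1-y_2)^7$ divides $\Gamma_m(z)$. Since $\Gamma_m(z)$ is alternating, Claim 3 follows.

We can now finish the proof. Let $q=3k+r$ with $k\ge2$ and $0\le r\le2$, and put
$$\rho(w)=\frac{w^{k-1}}{k!\,(k-1)!}.$$
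A finitely generated graded $R_k$-module of rank $a$ has dimension $a\rho(w)+O(w^{k-2})$ in weight $w$. By Claim 1, each $H_i(F_{k-1})$ has dimension $O(w^{k-2})$ in weight $w$. Hence the kernel and the cokernel of $H_q(F_k)\to E_{k,q}$ have dimension $O(w^{k-2})$ in weight $w$.

By Claim 2, the cocycle $\Phi_{k,r}$ therefore defines a linear map on $H_q(\mathfrak g)_w$ of rank at least
$$\binom kr\rho(w)-O(w^{k-2}). \tag{2.11}$$
Its Taylor coefficients are products of classes of degrees $3$ and $4$. So such products span a subspace of $H^q_w$ of at least this dimension. It remains to prove the matching upper bound for $\dim H^q_w$. For $r=0,1$ this follows from (2.3), (2.7) and (2.8).

Let $r=2$ and $m=k+1$. By (2.8) there is an exact sequence
$$H_{3m}(F_m)\longrightarrow E_{m,3m}\xrightarrow{\ \delta\ }H_q(F_k)\longrightarrow H_q(\mathfrak g)\longrightarrow0. \tag{2.12}$$
By (2.7), $E_{m,3m}$ has series $u^a/(u)_m$ with $a=\binom{2m}2+\binom m2$, and $\Phi_{m,0}$ is injective on it. By (2.2), every $3m$-cycle $z$ of $\mathfrak g$ satisfies
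$$\Phi_{m,0}(z)=(-1/6)^m\,\partial_{y_1}\cdots\partial_{y_m}\Gamma_m(z). \tag{2.13}$$
Thus Claim 3 bounds the series of $\ker\delta$ by $u^{7\binom m2}/(u)_m$. Since $7\binom m2-a=m(k-1)$, the series of $\operatorname{im}\delta$ is at least
$$\frac{u^a\,(1-u^{m(k-1)})}{(u)_m}=\frac{u^a}{(u)_k}\sum_{i=0}^{k-2}u^{mi}. \tag{2.14}$$
The coefficient of $u^w$ in (2.14) is $(k-1)\rho(w)+O(w^{k-2})$. On the other hand, Claim 1 and (2.3) give
$$\dim H_q(F_k)_w\le\Big(\binom k2+k-1\Big)\rho(w)+O(w^{k-2}).$$
So (2.12) yields $\dim H^q_w\le\binom k2\rho(w)+O(w^{k-2})$. Together with (2.9) and (2.11), this proves Theorem 1.1. $\blacksquare$

## §3. Cohomology of degree at most eight

We turn to Theorem 1.2. Degrees at most $5$ are covered by (2.9), and the remaining degrees require three lemmas.

**Lemma 3.1.** *We have $P_6=u^7/(u)_2$ and $P_7=(u^7+u^{10})/(u)_2$. Both spaces are spanned by products of classes of degrees $3$ and $4$. The map*
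$$\Gamma_2:H_6(\mathfrak g)\to(y_1-y_2)^7R_2$$
*is bijective.*

**Proof.** By (2.8) and (2.10), $H_{6+r}(\mathfrak g)=E_{2,6+r}$ for $r=0,1$. The series are given by (2.4) and (2.7). As $\Phi_{2,r}$ is injective on this space, its Taylor coefficients span $H^{6+r}$.

By (2.13), $\Gamma_2$ is injective on $H_6(\mathfrak g)$. By Claim 3, its image lies in $(y_1-y_2)^7R_2$, which has the same Poincaré series. $\blacksquare$

**Lemma 3.2.** *The module $E_{2,8}$ is free of type $u^{10}+u^{16}$, and*
$$P_8\le\frac{u^{10}}{(u)_2}+\frac{u^{16}}{1-u},$$
*with equality in weights below $18$.*

**Proof.** Take $k=2$ in (2.12). By (2.10) we get an exact sequence
$$E_{3,9}\xrightarrow{\ \delta\ }E_{2,8}\longrightarrow H_8(\mathfrak g)\longrightarrow0.$$
By (2.14), the series of $\operatorname{im}\delta$ is at least $u^{18}/(u)_2$. By Theorem 1.1, $\dim H^8_w=w/2+O(1)$. Hence $E_{2,8}$ has dimension at least $w-O(1)$ in weight $w$, so its rank is at least $2$. Claim 1 and (2.4) now give its type. It follows that
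$$P_8\le\frac{u^{10}+u^{16}-u^{18}}{(u)_2},$$
which is the stated bound. Equality holds in weights below $18$, because $E_{3,9}$ vanishes there. $\blacksquare$

**Lemma 3.3.** *The map $\Phi_{2,2}$ sends $H_8(\mathfrak g)$ onto $(y_1-y_2)^8R_2$. Its kernel $T$ has Poincaré series $u^{16}/(1-u)$.*

**Proof.** The image $J$ equals $\Phi_{2,2}(E_{2,8})$, so it is an ideal of $R_2$. Since $H_8(\mathfrak g)$ vanishes in weights below $10$, the elements of $J$ have no terms of degree below $8$. Translating in $t$ as in Claim 3 gives $J\subset(y_1-y_2)^8R_2$.

In (2.6), take $f_1=1$ and $f_2=\int_0^tp(v)^2\,dv$. Then
$$f_2(y_2)-f_2(y_1)=(y_2-y_1)^5/30.$$
So $J$ contains $(y_1-y_2)^{10}$, which is the value of $\Phi_{2,2}$ on an element of weight $12$. By Lemma 3.2, that element is an $R_2$-multiple of the generator of weight $10$. This generator therefore has nonzero image, and $J=(y_1-y_2)^8R_2$.

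Thus $H_8(\mathfrak g)/T$ has series $u^{10}/(u)_2$. By Lemma 3.2, the series of $T$ is at most $u^{16}/(1-u)$, and $T$ contains a nonzero vector $v$ of weight $16$.

A derivation $D=f\partial_t$ of $A$ acts on $\mathfrak g$ and on its homology. On cochains it sends $\xi_i$ to $f\xi_i'$ and $\xi_i'$ to $(f\xi_i')'$. Hence it sends $\theta$ to $(f\theta)'$, and
$$\Phi_{2,2}(Dz)=\sum_{j=1}^2\partial_{y_j}\big(f(y_j)\,\Phi_{2,2}(z)\big).$$
So $T$ is stable under all such $D$. We have $\partial_tv=0$, since $T$ vanishes in weight $15$. The relation $[\partial_t,t^2\partial_t]=2t\partial_t$ then gives
$$\partial_t(t^2\partial_t)^jv=j(31+j)\,(t^2\partial_t)^{j-1}v .$$
By induction, $(t^2\partial_t)^jv\ne0$ for every $j$. Thus $T$ is nonzero in every weight $w\ge16$, and the upper bound is attained. $\blacksquare$

Lemma 3.3 gives the formula for $P_8$. By (2.9), the decomposable classes of degree $8$ form the space $H^4\cdot H^4$. By (2.7), $H^4$ is spanned by the Taylor coefficients of $\theta$, so $H^4\cdot H^4$ is spanned by those of $\Phi_{2,2}$. The space of indecomposables is therefore the graded dual of $T$. With Lemma 3.1, this completes the proof of Theorem 1.2.

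**Proof of Corollary 1.3.** We use the standard Godbillon–Vey sequence; see [2]. Choose defining $1$-forms $\alpha_s$ and vector fields $Z_s$, smooth in $s$, with $\alpha_s(Z_s)=1$. Put
$$\Theta_s(x)=\sum_{n\ge0}\frac{x^n}{n!}\,L_{Z_s}^n\alpha_s .$$
The form $dx+\Theta_s(x)$ is the formal pull-back of $\alpha_s$ by the flow of $Z_s$, so it is integrable. This gives $d\Theta_s=\Theta_s\wedge\partial_x\Theta_s$, where $d$ is the differential on the manifold. By (2.1), the series $\xi=\sum_i\xi_ix^{i+1}$ satisfies $d\xi=-\xi\wedge\partial_x\xi$.

Fix $s$ and expand in powers of $y$. The substitution $\xi(y)\mapsto-\Theta_{s+y}$ then defines a homomorphism of differential graded algebras from the continuous cochains of $\widetilde W_1$ to the complex differential forms on the manifold. It sends the class of $\gamma^{(i)}(0)$ to a fixed nonzero multiple of $gv^{(i)}(s)$.

The product $\gamma^{(i)}(0)\gamma^{(j)}(0)$ has weight $i+j$. By Lemma 3.1, it is a coboundary when $i+j\le6$. When $i+j=7$, it is nonzero on a cycle $z$ with $\Gamma_2(z)=(y_1-y_2)^7$, and such a cycle exists by the same lemma. $\blacksquare$
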